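\documentclass[english]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sD}{{\mathcal D}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Non-liftable weak Fano threefolds]{Weak Fano threefolds which do not lift\\ to characteristic zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
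\maketitle

\section*{Introduction}

Kawakami and Tanaka proved that every smooth Fano threefold over an algebraically closed field $k$ of positive characteristic lifts to the ring of Witt vectors $W(k)$; see \cite{KT25}, and \cite{Ta26} for the deformation families. In dimension two ampleness is not needed for such a statement: a smooth surface with $-K$ big and nef is rational, and all smooth rational surfaces lift. In dimension three, Mori theory leads to two natural generalizations of smooth Fano varieties. A \emph{weak Fano threefold} is a smooth projective threefold with $-K$ big and nef. A \emph{$\QQ$-Fano threefold} is a $\QQ$-factorial terminal threefold of Picard number one with $-K$ ample. The problem is whether the lifting theorem extends to these classes.

\vskip .2cm \noindent
We show that it fails for both. In characteristic $2$ there are
\begin{enumerate}
\item rational weak Fano threefolds with $-K$ spanned and $(-K)^3=2,4,6$, and
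\item a $\QQ$-Fano threefold with $(-K)^3=27/2$, whose singularities are fifteen points of type $\frac12(1,1,1)$,
\end{enumerate}
which lift to no noetherian local ring in which $2\neq 0$. So they do not lift to $W_2(k)$, and they do not lift to characteristic zero, even formally or after ramification. We make no claim about odd characteristic.

\vskip .2cm \noindent
All examples come from one threefold $X$ with two contractions
\[\xymatrix{X \ar[r]^{\psi} \ar[d]_{\phi} & Z\\ Y. &}\]
The anticanonical morphism $\psi$ is small and contracts $35$ curves; its image $Z$ is the intersection of a quadric and a cubic in $\PP^5$. The Mori contraction $\phi$ maps $15$ disjoint planes to the singular points of the $\QQ$-Fano threefold $Y$. Being a complete intersection, $Z$ itself lifts. The obstruction appears when we compare the two contractions, as is done over the complex numbers in \cite{JPR05}. The curves contracted by $\psi$ cut out seven points on each plane contracted by $\phi$. We prove that in every lifting of $X$ these points still form the projective plane over $\FF_2$, and this forces $2=0$.

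\vskip .2cm \noindent
The construction of $X$, as the quotient of a blowup of $\PP^3$ by a vector field, is due to Hirokado \cite{Hi99}. He used it in characteristic $3$, where it gives a non-liftable Calabi--Yau threefold. For its relation to the Grassmannian of lines and to Deligne--Lusztig varieties see \cite{Ek03} and \cite{La19}. Hirokado's obstruction is the vanishing of $b_3$, which is no obstruction for a rational threefold. The idea of using incidence configurations instead is taken from Achinger and Zdanowicz \cite{AZ17}. They proved that the blowup of $\PP^3$ in all $\FF_p$-points and then in all $\FF_p$-lines does not lift; the anticanonical bundle of that threefold is not nef. The two-dimensional analogue of $Y$ is the surface with seven nodes of Keel and McKernan \cite{KM99}, see also \cite{CT18}. Its minimal resolution does lift, because the $(-2)$-curves need not. To our knowledge no non-liftable weak Fano threefold was known.

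\vskip .2cm \noindent
The main results are Theorems \ref{weak}, \ref{nolift}, \ref{more} and \ref{qfano}. The examples are collected in Appendix \ref{table}.

\tableofcontents

\section{Preliminaries}

\begin{notation}
Throughout, $k$ is an algebraically closed field of characteristic $2$, and $R$ is a noetherian local ring with residue field $k$ and maximal ideal $\mathfrak m$. A \emph{lifting} of a $k$-variety $V$ to $R$ is a flat $R$-scheme $\sV$ with $\sV\otimes_Rk\simeq V$. We call $V$ \emph{non-liftable} if the existence of a lifting to $R$ implies $2=0$ in $R$. Since $\bigcap\mathfrak m^n=0$, it suffices to check this for artinian $R$.
\end{notation}

We first recall quotients by vector fields.

\begin{proposition}\label{quot}
Let $P$ be a smooth projective threefold and $\sF\subset T_P$ a line subbundle which is closed under $\partial\mapsto\partial^2$. Let $X$ be the topological space $P$ with the sheaf of functions killed by $\sF$, and let $\pi\colon P\to X$ be the natural map.
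\begin{enumerate}
\item $X$ is smooth and projective, and $\pi$ is finite, flat and purely inseparable of degree $2$.
\item If $V\subset P$ is a smooth subvariety tangent to $\sF$, then $\pi(V)$ is smooth and $V$ is its scheme-theoretic preimage. In particular $V\to\pi(V)$ has degree $2$.
\item If $V\subset P$ is a smooth divisor everywhere transversal to $\sF$, then $V\to\pi(V)$ is an isomorphism and $\pi^*\pi(V)=2V$.
\end{enumerate}
\end{proposition}

\begin{proof}
At each point there are formal coordinates $t_1,t_2,t_3$ such that $\sF$ is generated by $\partial/\partial t_1$; see \cite{RS76}, \cite{Ek87}. Then $t_1^2,t_2,t_3$ are coordinates on $X$. Moreover $X$ is finite over the Frobenius twist of $P$. This gives (1).

In (2) the ideal $I$ of $V$ is stable under $\partial/\partial t_1$. Write $f\in I$ as $f_0+f_1t_1$, with $f_0,f_1$ functions on $X$. Then $f_1=\partial f/\partial t_1\in I$, hence also $f_0\in I$. So $I$ is generated by functions on $X$, and regularity descends along the flat map $V\to\pi(V)$. In (3) we may take for $t_1$ a local equation of $V$, and the claim follows.
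\end{proof}

The next facts from deformation theory are standard. For (1) see \cite[I.2]{Ko96}, and for (3) see \cite{CvS09}, \cite{LS14}. Part (2) follows from $H^1(T_{\PP^n})=H^1(\sO_{\PP^n})=0$.

\begin{proposition}\label{def}
Let $R$ be artinian and let $\sV$ be a lifting to $R$ of a smooth projective variety $V$.
\begin{enumerate}
\item A smooth closed subvariety $W\subset V$ with $H^1(W,N_{W/V})=0$ lifts to a closed subscheme of $\sV$ which is flat over $R$.
\item If $V=\PP^n$, then $\sV\simeq\PP^n_R$ as a lifting, and its Picard group is generated by $\sO(1)$.
\item If $f\colon V\to V'$ is a morphism of projective varieties with $Rf_*\sO_V=\sO_{V'}$, then $V'$ lifts to $R$.
\end{enumerate}
\end{proposition}

By a \emph{line} in $\PP^2_R$ we mean the zero scheme of a linear form which is non-zero modulo $\mathfrak m$. The following lemma is classical.

\begin{lemma}\label{fano}
Suppose that seven $R$-points of $\PP^2_R$ reduce to the seven points of $\PP^2(\FF_2)$, and that every triple which is collinear modulo $\mathfrak m$ lies on a line in $\PP^2_R$. Then $2=0$ in $R$.
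\end{lemma}

\begin{proof}
After a change of coordinates over $R$, four of the points are $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$. Two $R$-points with distinct reductions lie on a unique line, and two lines with distinct reductions meet in a unique $R$-point. So the remaining points are $(1:1:0)$, $(1:0:1)$ and $(0:1:1)$. They lie on a line, so the matrix formed by these three vectors kills a vector having a unit entry. Hence its determinant $-2$ is zero.
\end{proof}

\section{The anticanonical morphism}

\begin{setup}\label{setup}
Let $x_0,\dots,x_3$ be coordinates on $\PP^3$, and put $F(x)=(x_0^2:\dots:x_3^2)$. There are $15$ points, $35$ lines and $15$ planes defined over $\FF_2$. Let $P\to\PP^3$ be the blowup of the $15$ points. We write $E_a$ for the exceptional divisor over $a\in\PP^3(\FF_2)$, put $E=\sum E_a$, and denote by $H$ the pullback of a plane.

Consider the derivation
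\[\delta=\sum_{i=0}^3x_i^2\,\frac{\partial}{\partial x_i}.\]
We have $\delta(l)=l^2$ for every linear form $l$ over $\FF_2$, so $\delta$ is invariant under ${\rm GL}_4(\FF_2)$. On the chart $x_0\ne0$ put $u_i=x_i/x_0$ and $w_i=u_i^2+u_i$ for $i=1,2,3$. Then $\delta/x_0$ induces the vector field
\[\partial=\sum_{i=1}^3w_i\,\frac{\partial}{\partial u_i},\qquad\text{with}\quad\partial w_i=w_i,\quad\partial^2=\partial .\]
Let $\sF\subset T_P$ be the saturated subsheaf of rank one containing $\partial$ generically.
\end{setup}

\begin{lemma}\label{regular}
$\sF$ is a subbundle, closed under squaring. It is transversal to each $E_a$ and tangent to the strict transforms of all $\FF_2$-planes and $\FF_2$-lines.
\end{lemma}

\begin{proof}
The zeros of $\partial$ are the $\FF_2$-points of the chart. By symmetry it suffices to examine one chart of the blowup of the origin, say $(u_1,u_2,u_3)=(s,sv_2,sv_3)$. Here
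\[\partial=s\Big((s+1)\frac{\partial}{\partial s}+(v_2^2+v_2)\frac{\partial}{\partial v_2}+(v_3^2+v_3)\frac{\partial}{\partial v_3}\Big),\]
and the field in brackets is transversal to $\{s=0\}$. Closedness follows from $\partial^2=\partial$, and tangency from $\delta(l)=l^2$.
\end{proof}

\noindent From now on $\pi\colon P\to X$ denotes the quotient by $\sF$. For an $\FF_2$-line $L$ with strict transform $\tilde L\subset P$ we put $C_L=\pi(\tilde L)$.

\begin{theorem}\label{weak}
$X$ is a rational weak Fano threefold with $(-K_X)^3=6$ and $\rho(X)=16$. More precisely, let $Z\subset\PP^5$ be given by
\[\sum_{i=1}^3y_iz_i=\sum_{i=1}^3(y_i^2z_i+y_iz_i^2)=0.\]
There is a birational morphism $\psi\colon X\to Z$ with $-K_X=\psi^*\sO_Z(1)$, and $\pi^*(-K_X)=3H-E$. The fibers of $\psi$ of positive dimension are, as schemes, the $35$ curves $C_L$.
\end{theorem}

\begin{proof}
By Proposition \ref{quot}, $X$ is smooth and projective. Since $\pi$ is finite and purely inseparable, $\rho(X)=\rho(P)=16$.

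\vskip .2cm \noindent
{\bf Step 1.} \emph{The morphism.} The six cubics
\[c_{ij}=x_ix_j^2+x_i^2x_j,\qquad 0\le i<j\le3,\]
are the Pl\"ucker coordinates of the line through $x$ and $F(x)$. On the chart $x_0=1$ we have $c_{0i}=w_i$, and $c_{ij}=u_jw_i+u_iw_j$ for $i,j\geq1$. So these cubics generate the ideal sheaf of $\PP^3(\FF_2)$. They define a morphism $\gamma$ from $P$ to the Grassmannian of lines in $\PP^3$, with $\gamma^*\sO(1)=3H-E$. On $E_a$ it is the embedding which sends a direction to the line through $a$ in that direction. Since $\delta(c_{ij})=0$, we can write $\gamma=\psi\circ\pi$ with $\psi\colon X\to\PP^5$.

Name the coordinates so that $\gamma$ is given by $y=(c_{01},c_{02},c_{03})$ and $z=(c_{23},c_{13},c_{12})$. The first equation of $Z$ is the Pl\"ucker relation. The second says that a line $L$ meets $F(L)$. If $L$ contains $x$ and $F(x)$, then $F(x)\in L\cap F(L)$. Hence $\psi(X)\subset Z$.

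\vskip .2cm \noindent
{\bf Step 2.} \emph{The fibers.} Suppose that a point of $P$ lies over $x\in\PP^3$ and is mapped to $[L]$. By continuity $L$ contains $x$ and $F(x)$, so $F(x)\in L\cap F(L)$. If $L\ne F(L)$, this determines $x$. As $\gamma$ is injective on each $E_a$, the fiber is then one point. If $L=F(L)$, then $L$ is an $\FF_2$-line and the fiber is $\tilde L$ as a set.

For the scheme structure we may assume $L=\{x_2=x_3=0\}$ and work over the chart $x_0=1$. Near $\tilde L$ the function $w_1$ is a local equation of $E$. The ideal of the fiber contains
\[c_{0i}/c_{01}=(1+u_i)\,u_i/w_1,\qquad i=2,3.\]
These are local equations of the strict transforms of the planes $u_i=0$, which meet transversally in $\tilde L$. So the fiber of $\gamma$ is the reduced curve $\tilde L$. By Proposition \ref{quot}(2) and faithful flatness of $\pi$, the fiber of $\psi$ is $C_L$.

\vskip .2cm \noindent
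{\bf Step 3.} \emph{The canonical class.} The gradients of the two equations of $Z$ are $(z_i,y_i)$ and $(z_i^2,y_i^2)$. They are proportional only at $\FF_2$-points. So $Z$ is a complete intersection with isolated singularities. In particular it is normal and irreducible of degree $6$, with $K_Z=\sO_Z(-1)$. Now
\[\psi^*\sO(1)^3=\tfrac12(3H-E)^3=\tfrac12(27-15)=6,\]
hence $\psi\colon X\to Z$ is birational. By Step 2 it contracts no divisor. Therefore $K_X=\psi^*K_Z$, and $-K_X$ is spanned and big.

\vskip .2cm \noindent
{\bf Step 4.} \emph{Rationality.} Map $Z$ to the flag variety $\{\sum y_iz_i=0\}\subset\PP^2\times\PP^2$ by $(y:z)\mapsto([y],[z])$. A point $(ty:z)$ with $t\ne0$ lies on $Z$ if and only if
\[t\sum y_i^2z_i=\sum y_iz_i^2 .\]
Neither sum vanishes identically on the flag variety, as one sees from $y=(1,s,0)$, $z=(s,1,0)$. So the map is birational.
\end{proof}

\section{Planes and flopping curves}

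\begin{setup}
We keep the notation of the last section. For $a\in\PP^3(\FF_2)$ put $D_a=\pi(E_a)$. For an $\FF_2$-plane $\Lambda$ let
\[\tilde\Lambda\in\Big|H-\sum_{a\in\Lambda}E_a\Big|\]
be its strict transform in $P$, and put $B_\Lambda=\pi(\tilde\Lambda)$. By Proposition \ref{quot} and Lemma \ref{regular}, the varieties $D_a$, $B_\Lambda$ and $C_L$ are smooth, and
\[\pi^*D_a=2E_a,\qquad\pi^*B_\Lambda=\tilde\Lambda,\qquad\pi_*\tilde L=2C_L .\]
We identify $D_a$ with $E_a$, the plane of directions at $a$. Its seven $\FF_2$-points correspond to the $\FF_2$-lines through $a$, and its seven $\FF_2$-lines to the $\FF_2$-planes through $a$.
\end{setup}

\begin{proposition}\label{normal}
Let $a\in L\subset\Lambda$ be a point, a line and a plane over $\FF_2$.
\begin{enumerate}
\item $B_\Lambda|_{D_a}$ is the line in $D_a$ corresponding to $\Lambda$. The curve $C_L\simeq\PP^1$ meets $D_a$ in the point corresponding to $L$, and
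\[D_a\cdot C_L=1,\qquad B_\Lambda\cdot C_L=-1 .\]
\item $N_{D_a/X}=\sO_{\PP^2}(-2)$ and $N_{C_L/X}=\sO_{\PP^1}(-1)^{\oplus2}$.
\item $H^1(W,N_{W/X})=0$ for $W=D_a$, $C_L$ and $B_\Lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The restriction of $B_\Lambda$ to $D_a$ is that of $\tilde\Lambda$ to $E_a$. The line $L$ contains three $\FF_2$-points, so $\tilde\Lambda\cdot\tilde L=1-3=-2$, while $E_a\cdot\tilde L=1$. Now use the projection formula.

(2) The first normal bundle is $2E_a|_{E_a}$. For the second, let $\Lambda'$ be another $\FF_2$-plane containing $L$. Then $\tilde L=\tilde\Lambda\cap\tilde\Lambda'$ as schemes, hence $C_L=B_\Lambda\cap B_{\Lambda'}$ by faithful flatness. So the claim follows from (1).

(3) Only $B=B_\Lambda$ remains. The morphism $\gamma$ maps $\tilde\Lambda$ to the plane $\Lambda^*\subset\PP^5$ of lines in $\Lambda$, with degree
\[(3H-E)^2\cdot\tilde\Lambda=9-7=2 .\]
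Since $\tilde\Lambda\to B$ has degree $2$ as well, $\psi\colon B\to\Lambda^*\simeq\PP^2$ is a birational morphism of smooth surfaces. By adjunction and Theorem \ref{weak}, $N_{B/X}=K_B\otimes\psi^*\sO(1)$. Serre duality gives
\[h^1(B,N_{B/X})=h^1(B,\psi^*\sO(-1))=h^1(\PP^2,\sO(-1))=0 .\qedhere\]
\end{proof}

\begin{theorem}\label{nolift}
The weak Fano threefold $X$ is non-liftable.
\end{theorem}

\begin{proof}
Let $\sX$ be a lifting of $X$ to an artinian ring $R$, and fix $a\in\PP^3(\FF_2)$. Below, $L$ and $\Lambda$ run through the $\FF_2$-lines and $\FF_2$-planes containing $a$. By Propositions \ref{normal}(3) and \ref{def}(1) we can choose closed subschemes
\[\sD,\quad\sC_L,\quad\sB_\Lambda\ \subset\ \sX,\]
flat over $R$, which lift $D_a$, $C_L$ and $B_\Lambda$. Then $\sD$ and $\sB_\Lambda$ are relative effective Cartier divisors. By Proposition \ref{def}(2) we have $\sD\simeq\PP^2_R$ and $\sC_L\simeq\PP^1_R$. We now apply the three statements of Proposition \ref{normal}(1).

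The equation of $\sB_\Lambda$ restricts on $\sD$ to a section of $\sO(1)$ which is non-zero modulo $\mathfrak m$. So $\ell_\Lambda=\sB_\Lambda\cap\sD$ is a line in $\PP^2_R$.

In the same way, the equation of $\sD$ restricts on $\sC_L$ to a section of $\sO(1)$ which is non-zero modulo $\mathfrak m$. So $p_L=\sC_L\cap\sD$ is an $R$-point of $\sD$. The seven points $p_L$ reduce to the seven $\FF_2$-points of $D_a$.

Finally suppose that $L\subset\Lambda$. The equation of $\sB_\Lambda$ restricts on $\sC_L$ to a section of $\sO_{\PP^1_R}(-1)$, which must be zero. Hence $\sC_L\subset\sB_\Lambda$ as schemes, and $p_L\in\ell_\Lambda$.

Thus every triple of the points $p_L$ which is collinear modulo $\mathfrak m$ lies on one of the lines $\ell_\Lambda$. By Lemma \ref{fano}, $2=0$ in $R$.
\end{proof}

The obstruction to lifting $X$ to $W_2(k)$ lies in $H^2(X,T_X)$. So we obtain

\begin{corollary}
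$H^2(X,T_X)=H^2(X,\Omega^2_X\otimes\sO(-K_X))\ne0$.
\end{corollary}

\noindent For a complex weak Fano threefold with small anticanonical morphism this group is zero, by a vanishing theorem of Akizuki--Nakano type; see \cite{CHNP13}.

\section{Blowup of flopping curves}

\begin{setup}
Choose two skew $\FF_2$-lines $L_1,L_2\subset\PP^3$. Let $X_1$ be the blowup of $X$ in $C_{L_1}$, and let $X_2$ be the blowup of $X$ in the disjoint curves $C_{L_1}$ and $C_{L_2}$.
\end{setup}

\begin{theorem}\label{more}
\mbox{}
\begin{enumerate}
\item $X_1$ and $X_2$ are non-liftable rational weak Fano threefolds with spanned anticanonical bundles, of degree $4$ and $2$ respectively.
\item A non-liftable smooth projective $k$-variety of dimension $n$ with $-K$ big and nef exists if and only if $n\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The point $[L_1]\in Z$ is cut out by hyperplanes. Since $L_1$ and $L_2$ are skew, the line in $\PP^5$ joining $[L_1]$ and $[L_2]$ is not contained in the Pl\"ucker quadric. It therefore meets $Z$ in exactly these two reduced points, and so their union is also cut out on $Z$ by hyperplanes.

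By the description of the fibers in Theorem \ref{weak}, the ideal sheaves of $C_{L_1}$ and of $C_{L_1}\cup C_{L_2}$ are spanned after twisting by $-K_X$. Hence $-K_{X_1}$ and $-K_{X_2}$ are spanned. Blowing up a smooth curve $C$ of genus $g$ changes $(-K)^3$ by $2K\cdot C+2g-2$, which is $-2$ here. So the degrees are $4$ and $2$, and both anticanonical bundles are big. Non-liftability follows from Proposition \ref{def}(3) and Theorem \ref{nolift}.

(2) For $n\ge3$ take $X\times\PP^{n-3}$ and apply Proposition \ref{def}(3) to the first projection. For $n\le2$ the variety is $\PP^1$ or a smooth rational surface, and these lift to $W(k)$.
\end{proof}

\section{Blowdown to points}

\begin{setup}
Let $Y$ be the topological space $\PP^3$ with the sheaf of functions killed by $\partial$. This is a normal projective threefold, and $\PP^3\to Y$ is finite and purely inseparable of degree $2$. The blowup $P\to\PP^3$ induces a morphism $\phi\colon X\to Y$. It maps each $D_a$ to a point $q_a$ and is an isomorphism elsewhere. For a ring $A$ we denote by
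\[V_A=A[[w_iw_j\mid 1\le i\le j\le3]]\subset A[[w_1,w_2,w_3]]\]
the completed cone over the Veronese surface. A point of type $\frac12(1,1,1)$ is a point whose completed local ring is $V_k$.
\end{setup}

\begin{proposition}\label{cone}
The fifteen points $q_a$ are of type $\frac12(1,1,1)$, and $\phi$ is their blowup. The variety $Y$ is a $\QQ$-Fano threefold with $(-K_Y)^3=27/2$.
\end{proposition}

\begin{proof}
We may take for $a$ the origin of the chart in \ref{setup}. There $w_1,w_2,w_3$ are local coordinates, and $\partial=\sum w_i\,\partial/\partial w_i$. The kernel of $\partial$ on $k[[w_1,w_2,w_3]]$ is $V_k$, which proves the first claim.

The maximal ideal of $q_a$ generates $\sO_P(-2E_a)$ on $P$, hence $\sO_X(-D_a)$ on $X$. So $\phi$ factors through the blowup $Y'$ of the points $q_a$, which is smooth. The birational morphism $X\to Y'$ is given on $D_a$ by the quadrics $w_iw_j$. It is therefore finite, hence an isomorphism.

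By adjunction $K_X=\phi^*K_Y+\frac12\sum D_a$, so $Y$ is terminal. The preimage in $\PP^3$ of a prime divisor on $Y$ is the zero set of a form $f$, and the functions $f^2/x_i^{2\deg f}$ live on $Y$. Thus $Y$ is $\QQ$-factorial of Picard number one. Finally
\[\pi^*\phi^*(-K_Y)=(3H-E)+E=3H,\]
so $-K_Y$ is ample of degree $27/2$.
\end{proof}

In general a lifting of a singular variety does not induce a lifting of its resolution. Here it does, because Schlessinger's rigidity argument \cite{Sch71} for the Veronese cone works in characteristic $2$.

\begin{lemma}\label{rigid}
If $Y$ lifts to an artinian ring $R$, then so does $X$.
\end{lemma}

\begin{proof}
Let $W\subset\mathbb A^6$ be the affine cone over the Veronese surface, $U$ the complement of the vertex, and $r\colon U\to\PP^2$ the projection, a $\mathbb G_m$-torsor. The module $T^1_W$ is the cokernel of
\[H^0(W,T_{\mathbb A^6}|_W)\to H^0(W,N_{W/\mathbb A^6}).\]
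Both sheaves are reflexive and $W$ is normal, so their sections may be computed on $U$. Hence $T^1_W$ embeds into $H^1(U,T_U)$. Consider the exact sequence
\[0\to\sO_U\to T_U\to r^*T_{\PP^2}\to0 .\]
We have $H^1(U,\sO_U)=\bigoplus_mH^1(\PP^2,\sO(2m))=0$. Likewise
\[H^1(U,r^*T_{\PP^2})=\bigoplus_mH^1(\PP^2,T_{\PP^2}(2m))=0,\]
since $H^1(T_{\PP^2}(n))\ne0$ only for $n=-3$. Thus $T^1_W=0$, and the same holds for the completion $V_k$.

Let $\sY$ be a lifting of $Y$ to $R$. The completed local ring of $\sY$ at $q_a$ and the ring $V_R$ are both flat liftings of $V_k$. Since $T^1=0$, induction on the length of $R$ shows that they are isomorphic as liftings. Choose an isomorphism. The augmentation $V_R\to R$ then defines a section of $\sY$ through $q_a$.

Let $\sX$ be the blowup of $\sY$ in these fifteen sections. We claim that $\sX$ is flat over $R$ and that its closed fiber is the blowup of $Y$ in the points $q_a$. Both claims may be checked after completing at $q_a$, because blowing up commutes with flat base change. There they hold, since the blowup of the Veronese cone over $R$ in its vertex section is the total space of $\sO_{\PP^2_R}(-2)$. By Proposition \ref{cone}, $\sX$ is a lifting of $X$.
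\end{proof}

\noindent Combining this with Theorem \ref{nolift}, we arrive at

\begin{theorem}\label{qfano}
$Y$ is a non-liftable $\QQ$-Fano threefold of degree $27/2$. Its singularities are fifteen points of type $\frac12(1,1,1)$.
\end{theorem}

\begin{remark}
Even the numerical type of $Y$ does not occur in characteristic zero. By Reid's Riemann--Roch formula \cite{Re87}, a complex $\QQ$-Fano threefold with these singularities would have
\[c_1c_2=24-15\cdot\tfrac32=\tfrac32 .\]
H.~Liu and J.~Liu \cite{LL25} proved $c_1^3<4c_1c_2$ for complex $\QQ$-Fano threefolds, so its degree would be less than $6$.
\end{remark}

\appendix

\section{Table}\label{table}

All threefolds below are rational and defined over $\FF_2$.

\vskip .3cm
\begin{center}
\begin{tabular}{c||c|c|l|c|c}
 & $(-K)^3$ & $\rho$ & Type & Lifts & Reference\\\hline
$X$ & $6$ & $16$ & smooth, $-K$ big and spanned & no & \ref{weak}, \ref{nolift}\\
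$X_1$ & $4$ & $17$ & smooth, $-K$ big and spanned & no & \ref{more}\\
$X_2$ & $2$ & $18$ & smooth, $-K$ big and spanned & no & \ref{more}\\
$Y$ & $27/2$ & $1$ & $\QQ$-Fano, $15\times\frac12(1,1,1)$ & no & \ref{qfano}\\\hline
$Z$ & $6$ & $1$ & $Z_{2,3}\subset\PP^5$, $35$ singular points & yes & \ref{weak}\\\hline
\end{tabular}
\end{center}

\end{document}
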